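\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\Fl}{F\ell}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Galois groups of the quantum spectra of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group of the eigenvalues of quantum multiplication by the first Chern class on the manifold of complete flags in $\bbC^n$, for every $n$. It is an extension of a cyclic group of order $n$ by a product of symmetric groups when $n$ is even, and by a product of Weyl groups of type $D$ when $n\geq5$ is odd. The proof propagates a simple branch point from boundary divisors of the K\"ahler moduli space. We also show that, for a simple group $G$, the quantum spectrum of $G/B$ can be expressed by radicals if and only if $G$ has type $A_1$, $A_2$ or $B_2$.
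\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum spectrum of a Fano manifold $X$ is the multiset of eigenvalues of small quantum multiplication by $c_1(X)$. These eigenvalues are the exponents of the quantum connection at its irregular singularity. Their position enters into Dubrovin's conjecture \cite{Dub} and the Gamma conjectures of Galkin, Golyshev and Iritani \cite{GGI}. They are algebraic functions of the quantum parameters $q$, so one can ask how analytic continuation permutes them, and whether they admit a formula in radicals. Both questions concern the Galois group $\Gal(X)$ of the polynomial $\det(z-c_1(X)*_q)$ over $\bbC(q)$.

Closed formulas are available for several homogeneous spaces. The spectrum of the quantum cohomology ring is described by roots of unity for Grassmannians \cite{SiTi,Rie01}, and for Lagrangian and maximal orthogonal Grassmannians \cite{Che}. Cotti \cite{Cot22} used the first description to decide which Grassmannians have repeated eigenvalues.

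Much less is known for a complete flag manifold $G/B$. Givental and Kim \cite{GiKi,Kim} identified its quantum cohomology with the ring of functions on the nilpotent leaf of a Toda lattice. Kostant \cite{Kos} gave a rational parametrization of this leaf; see also Rietsch's account of Peterson's theory in type $A$ \cite{Rie03}. This expresses $q$ in terms of a point of the spectrum, whereas our question is about the inverse map. Cheong and Li \cite{ChLi} described the eigenvalues of largest modulus at $q=1$. More recently, Cotti \cite{Cot25} studied the limits of the spectra of partial flag varieties as quantum parameters tend to zero. To our knowledge, the Galois group has not been computed for the manifold $\Fl_n$ of complete flags in $\bbC^n$ for any $n\geq4$.

Let $C_n$ denote the cyclic group of order $n$, and let $W(D_r)$ denote the group of signed permutations of $r$ letters with an even number of sign changes. Our main result is the following, proved in \textbf{Section \ref{sec:main}}.

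\begin{thm}\label{thm:A}
Let $n\geq2$ and $d=(n-1)!$. The polynomial $\det(z-c_1(\Fl_n)*_q)$ is irreducible over $\bbC(q)$, and
\[
\Gal(\Fl_n)\cong
\begin{cases}
(S_d)^{n/2}\rtimes C_n, & n \text{ even},\\
W(D_{d/2})^n\rtimes C_n, & n\geq5 \text{ odd},\\
(C_2)^3\rtimes C_3, & n=3.
\end{cases}
\]
In each case a generator of $C_n$ permutes the factors cyclically.
\end{thm}

We do not determine the exact group outside type $A$. We do answer the question about radicals in every type, in \textbf{Section \ref{sec:radicals}}.

\begin{thm}\label{thm:B}
Let $G$ be a complex simple algebraic group. The quantum spectrum of $G/B$ can be expressed by radicals over $\bbC(q)$ if and only if $G$ has type $A_1$, $A_2$ or $B_2$.
\end{thm}

We outline the proof of Theorem \ref{thm:A}. Two structures restrict the monodromy of the $n!$ eigenvalues. The eigenvalues come in pairs $\pm u$. In addition, Kostant's parametrization divides them into $n$ \emph{packets} of size $d$, which are permuted cyclically. We show that the only further restriction is a parity condition for odd $n\geq 5$.

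As is usual for enumerative Galois groups \cite{Har}, we look for simple branching and then prove a connectivity statement. Near a boundary divisor of the K\"ahler moduli space, the spectrum splits according to a fibration of the variety. Such splittings are studied for projective bundles in \cite{IrKo} and for flag bundles in \cite{Cot25}. For Milnor hypersurfaces, Hu, Ke, Li and Song \cite{HKLS} separate the eigenvalues within each cluster by their subleading terms and follow them along loops in the quantum parameters. We apply this technique to branch points. One branch point for the fibre gives rise to many for the total space, and these coincide to leading order. We separate them at second order, by allowing the Lax matrix of the Toda lattice to move off the nilpotent leaf. For connectivity, we rule out intermediate coverings by restricting to an explicit surface.

The paper is organized as follows. Section 2 recalls the quantum cohomology of $\Fl_n$ and Kostant's coordinates. Section 3 describes the spectrum near two boundary divisors. Section 4 constructs the simple branch points. Sections 5 and 6 prove Theorems \ref{thm:A} and \ref{thm:B}. Appendix A contains a computation in type $G_2$.

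\section{Preliminaries}

\subsection{The Galois group of the quantum spectrum}
Let $X=G/B$, with Schubert divisor classes $p_1,\dots,p_r$. The ring $QH^*(X)$ is a finite free module over $\bbC[q]=\bbC[q_1,\dots,q_r]$, and it is generated as an algebra by the $p_i$. It is graded by $\deg p_i=1$ and $\deg q_i=2$, and $c_1=2\sum p_i$. Put $K=\bbC(q)$. The eigenvalues of $c_1*$ are the elements $y(c_1)$, where $y$ runs over the $\bbC[q]$-algebra homomorphisms $QH^*(X)\to\overline K$.

The next lemma is a form of the well-known Lagrangian property of the spectrum \cite{GiKi}.

\begin{lemma}\label{lem:generate}
For every such $y$, we have $y(p_i)\in K(y(c_1))$ for all $i$.
\end{lemma}

\begin{proof}
Extend $\partial_i=q_i\,\partial/\partial q_i$ to $\overline K$. Let $P_i$ be the matrix of $p_i*$ in a basis of $H^*(X)$. The divisor axiom gives $\partial_iP_j=\partial_jP_i$. Let $\Pi$ be the projector onto the local factor of $QH^*(X)\otimes\overline K$ at $y$, and let $\ell$ be its rank. Then $\tr(\Pi P_j)=\ell\,y(p_j)$.

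The matrix $\partial_i\Pi$ interchanges the image and kernel of $\Pi$, while $P_j$ preserves both. Thus $\tr((\partial_i\Pi)P_j)=0$, and so $\partial_iy(p_j)=\partial_jy(p_i)$. By homogeneity,
\[
\partial_i\,y(c_1)=2\sum\nolimits_j\partial_j\,y(p_i)=y(p_i).
\]
The derivation $\partial_i$ preserves every algebraic extension of $K$, and the claim follows.
\end{proof}

Hence $\Gal(X)$ is the Galois group of the field generated by the images of all the $y$. We will use the following standard fact on specialization.

\begin{lemma}\label{lem:special}
Let $\mathcal A$ be a polynomial ring over $\bbC$ with fraction field $K$, and let $\mathcal B$ be a commutative $\mathcal A$-algebra which is finite and free as a module. Let $L$ be generated by the images of all $\mathcal A$-algebra homomorphisms $\mathcal B\to\overline K$. For any prime of $\mathcal B$, the Galois group of the normal closure of its residue field extension over $\mathcal A$ is a subquotient of $\Gal(L/K)$.
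\end{lemma}

\begin{proof}
Choose a minimal prime $\mathfrak p_0$ contained in the given prime. By flatness it lies over $(0)$, so $\mathcal B/\mathfrak p_0$ embeds in the integral closure of $\mathcal A$ in $L$. Lift the given prime to this integral closure. The resulting residue field extension is normal, and its Galois group is a quotient of the decomposition group \cite[Chapter VII, Section 2]{Lang}.
\end{proof}

\subsection{Jacobi matrices}
A \emph{Jacobi matrix} $J=J(x,q)$ of size $n$ is a tridiagonal matrix with diagonal entries $x_1,\dots,x_n$, superdiagonal entries $q_1,\dots,q_{n-1}$, and subdiagonal entries $-1$. Put $\chi_J(z)=\det(z-J)$. Let $\chi_J^+$ (resp.\ $\chi_J^-$) be the characteristic polynomial after the first (resp.\ last) row and column are deleted. If $A$ and $B$ are the diagonal blocks of sizes $k$ and $n-k$, then
\begin{equation}\label{eq:split}
\chi_J=\chi_A\chi_B+q_k\,\chi_A^-\chi_B^+.
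\end{equation}
By \cite[Theorem 1]{GiKi}, the ring $QH^*(\Fl_n)$ is the quotient of $\bbC[x,q]$ by the coefficients of $\chi_J(z)-z^n$.

Let $T_n=(\bbC^\times)^{n-1}$, and let $\mathcal P_n$ be the space of monic polynomials of degree $n$. Up to sign and terms of lower degree in $x$, the coefficients of $\chi_J$ are the elementary symmetric polynomials. Therefore
\[
\Phi_n:\bbC^n\times T_n\longrightarrow T_n\times\mathcal P_n,\qquad J\longmapsto(q,\chi_J)
\]
is finite and flat of degree $n!$. Denote its restriction over $T_n\times\{z^n\}$ by
\[
\pi_n:Y_n\longrightarrow T_n.
\]
The involution $\iota(x,q)=(-x,q)$ preserves the fibres of $\pi_n$.

\subsection{Kostant's coordinates}
Identify $\bbC^{n-1}$ with the space of polynomials $a(z)=1+a_1z+\dots+a_{n-1}z^{n-1}$, graded by $\deg a_j=j$. Put $a_0=1$ and $a_j=0$ for $j<0$, and define
\[
\tau_k=\det(a_{n-1-i-j})_{0\leq i,j<k}\qquad(0\leq k\leq n).
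\]
Then $\tau_k$ is homogeneous of degree $k(n-k)$, and $\tau_0=1$, $\tau_n=\pm1$. Write $\tau=(\tau_1,\dots,\tau_{n-1})$. For $J\in Y_n$, put $\kappa(J)=\chi_J^+(0)$.

The following is Kostant's parametrization in type $A$ \cite{Kos,Rie03}. We recall a proof in our conventions.

\begin{prop}\label{prop:kostant}
The map $J\mapsto\chi_J^+(z)/\kappa(J)$ identifies $Y_n$ with the open subset $\{\tau_1\cdots\tau_{n-1}\neq0\}$ of $\bbC^{n-1}$, and
\begin{equation}\label{eq:qtau}
\kappa=\frac1{\tau_1},\qquad q_k=-\frac{\tau_{k-1}\tau_{k+1}}{\tau_k^2}.
\end{equation}
The map $\tau:\bbC^{n-1}\to\bbC^{n-1}$ is finite of degree $(n-1)!$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, the polynomials $\chi_J$ and $\chi_J^+$ are coprime. Thus $\kappa(J)\neq0$, and
\[
\frac{\chi_J^+}{\chi_J}=\cfrac1{z-x_1+\cfrac{q_1}{z-x_2+\cdots}}.
\]
We use the classical theory of such continued fractions \cite[Chapter XI]{Wall}. Consider a rational function $\sum_{j\geq0}m_jz^{-j-1}$ whose reduced denominator has degree $n$. It is $m_0$ times a fraction of this form if and only if the Hankel determinants $H_k=\det(m_{i+j})_{0\leq i,j<k}$ are nonzero for $1\leq k\leq n$. In that case
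\begin{equation}\label{eq:hankel}
q_k=-H_{k-1}H_{k+1}/H_k^2,\qquad x_1+\dots+x_k=\dot H_k/H_k,
\end{equation}
where the dot is the derivation $\dot m_j=m_{j+1}$. Applied to $a(z)/z^n$, this gives the first assertion for the reduced scheme underlying $Y_n$.

If $\tau(a)=0$, we find successively $a_{n-1}=a_{n-2}=\dots=a_1=0$. So the homogeneous map $\tau$ is finite, of degree $\prod_kk(n-k)/\prod_kk=(n-1)!$. The map $\tau\mapsto q$ in \eqref{eq:qtau} is an unramified cyclic covering of tori, with deck transformations $\tau_k\mapsto\zeta^k\tau_k$, $\zeta^n=1$. A general fibre of $\pi_n$ therefore has $n!$ distinct points. Since $\pi_n$ is flat of degree $n!$, the scheme $Y_n$ is reduced.
\end{proof}

In particular, $QH^*(\Fl_n)\otimes K$ is a field. By Lemma \ref{lem:generate} it is generated by $c_1$. This proves the irreducibility in Theorem \ref{thm:A}, and identifies $\Gal(\Fl_n)$ with the monodromy group $\Gamma_n$ of $\pi_n$.

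We call the points of a regular fibre of $\pi_n$ \emph{sheets}. The function $\kappa^n$ depends only on $q$, and the level sets of $\kappa$ divide the sheets into $n$ \emph{packets}. These are fibres of $\tau$. There is an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow\Gamma_n^0\longrightarrow\Gamma_n\longrightarrow C_n\longrightarrow1,
\end{equation}
where $\Gamma_n^0$ preserves every packet. The group $\Lambda_n$ that it induces on one packet is the monodromy group of $\tau$.

The involution $\iota$ acts by $a(z)\mapsto a(-z)$. It commutes with $\Gamma_n$, acts freely on the sheets, and multiplies $\kappa$ by $(-1)^{n-1}$. So it preserves each packet if $n$ is odd, and pairs off the packets if $n$ is even.

\section{The spectrum near a boundary divisor}\label{sec:boundary}

Throughout this section, $n=k+m$ with $k\in\{1,2\}$ and $m\geq3$.

\subsection{A rescaled system}
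For a monic polynomial $P$ of degree $\ell$, write $P^{[s]}(z)=s^\ell P(z/s)$. Let $A$ be a Jacobi matrix of size $k$, with diagonal entries $\xi_i$ and, if $k=2$, superdiagonal entry $\rho\neq0$. Let $B$ be a Jacobi matrix of size $m$ with superdiagonal $\bq\in T_m$. For $s,\sigma\neq0$, let $J$ be the Jacobi matrix of size $n$ with lower block $B$ and
\[
x_i=s\xi_i\quad(i\leq k),\qquad q_k=s^{m+1}\sigma,\qquad q_1=s^2\rho\quad\text{if }k=2.
\]
The parameter $\rho$ is to be ignored when $k=1$.

Given $P\in\mathcal P_n$, define $C\in\mathcal P_m$ and $R$ by Euclidean division:
\[
P(z)-\sigma\chi_A^-(z)\chi_B^+(sz)=\chi_A(z)C(z)+R(z),\qquad\deg R<k.
\]
By \eqref{eq:split}, the equation $\chi_J=P^{[s]}$ is equivalent to
\begin{equation}\label{eq:system}
R=0,\qquad\chi_B=C^{[s]}.
\end{equation}
The unknowns are the diagonal entries of $A$ and $B$. For fixed $s\neq0$, the parameters $(\rho,\sigma,\bq,P)$ are coordinates on the target of $\Phi_n$.

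The system \eqref{eq:system} is polynomial in $s$. At $s=0$ it says that $B\in Y_m$ and that $A$ solves the \emph{reduced system}
\begin{equation}\label{eq:reduced}
P\equiv\lambda\,\chi_A^-\pmod{\chi_A},\qquad\text{where }\lambda=\sigma\kappa(B).
\end{equation}
There $C$ is the quotient of $P$ by $\chi_A$.

For $k=1$, the reduced system is $P(\xi)=\lambda$. For $k=2$, write $\chi_A=z^2-e_1z+e_2=(z-z_1)(z-z_2)$. Then $\chi_A^-=z-\xi_1$ and $\chi_A(\xi_1)=\rho$, so \eqref{eq:reduced} is equivalent to the following equations in $(e_1,e_2)$:
\begin{equation}\label{eq:two}
\frac{P(z_1)-P(z_2)}{z_1-z_2}=\lambda,\qquad P(z_1)P(z_2)=\lambda^2\rho.
\end{equation}
Indeed, $\xi_1$ is recovered as the root of the remainder of $P$ modulo $\chi_A$, and $\xi_2=e_1-\xi_1$. For $P=z^n$, these equations become
\begin{equation}\label{eq:cheb}
h(e_1,e_2):=\prod_{j=1}^{n-1}\Big(e_1-2\sqrt{e_2}\cos\frac{\pi j}n\Big)=\lambda,\qquad e_2^n=\lambda^2\rho.
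\end{equation}

Thus for $P=z^n$ and general $(\rho,\lambda)$, the reduced system has $n!/m!$ solutions, all simple. We call $(\rho,\sigma)$ \emph{regular for $\bq$} if this holds for $\lambda=\sigma\kappa(B)$ and every $B\in\pi_m^{-1}(\bq)$. This is a nonempty Zariski open condition, and it always holds if $k=1$.

\begin{lemma}\label{lem:labels}
Let $P=z^n$, and let $(\rho,\sigma)$ be regular for $\bq$. For all small $s\neq0$, and after any sufficiently small change of the parameters, each point of the fibre of $\pi_n$ is close to a solution $(A,B)$ of \eqref{eq:system} at $s=0$. The total multiplicity of the points close to $(A,B)$ is the multiplicity of $B$ in $\pi_m^{-1}(\bq)$.
\end{lemma}

\begin{proof}
At $s=0$, the equations for $B$ do not involve $A$, and the equations for $A$ have invertible Jacobian. So $(A,B)$ has the same multiplicity as $B$. These multiplicities are preserved under small deformations. Their sum is $n!$, so they account for the whole fibre.
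\end{proof}

\subsection{Lifting monodromy}
Suppose now that $\bq$ is a regular value of $\pi_m$, that $(\rho,\sigma)$ is regular for $\bq$, and that $s>0$ is small. Lemma \ref{lem:labels} labels the sheets of $\pi_n$ by the pairs $(A,B)$.

\begin{prop}\label{prop:lift}
\begin{enumerate}
\item For each $g\in\Gamma_m^0$, the permutation $(A,B)\mapsto(A,gB)$ belongs to $\Gamma_n$.
\item If $k=1$, the map $(\xi,B)\mapsto B$ is a bijection from each packet of $\pi_n$ to $\pi_{n-1}^{-1}(\bq)$. Under this bijection, $\Gamma_{n-1}\subset\Lambda_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent $g$ by a loop $\bq(\theta)$ of regular values. A branch $\kappa(\theta)$ of $\kappa$ returns to its initial value along this loop, and all other branches are constant multiples of it. Put $\sigma(\theta)=\sigma\kappa(0)/\kappa(\theta)$. Then the reduced systems do not depend on $\theta$. By compactness, the labelling is valid along the whole loop for small $s$. This gives the required permutation.

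(2) At $s=0$ we have $\xi^n=\sigma\kappa(B)$ and $C(z)=\sum_{j=0}^m\xi^{m-j}z^j$. Hence
\[
\kappa(J)=s^m\big(\xi^m+O(s)\big).
\]
The values of $\kappa(J)$ differ by $n$-th roots of unity, so the packets are the level sets of $\xi^m$. On a packet, $\xi=\sigma\kappa(B)/\xi^m$ is determined by $B$. Both sets have $m!$ elements, so we obtain a bijection.

Any loop of regular values $\bq(\theta)$, with $\sigma$ fixed, gives an element of $\Gamma_n$ which acts on the label $B$ by the corresponding element of $\Gamma_m$. A loop of $\sigma$ around $0$ acts by $(\xi,B)\mapsto(e^{2\pi i/n}\xi,B)$. It permutes the packets transitively, because $m$ and $n$ are coprime. After composing with a power of this permutation, the first element preserves the packets.
\end{proof}

For $k=1$, we call a subset of a packet of $\pi_n$ a \emph{cluster} if it corresponds to a packet of $\pi_{n-1}$. Equivalently, the clusters are the level sets of $\xi$. The polynomial $a$ attached to the sheet $(\xi,B)$ satisfies
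\begin{equation}\label{eq:limit}
a(sz)=\frac{C(z)}{C(0)}\longrightarrow\sum_{j=0}^{n-1}(z/\xi)^j\qquad\text{as }s\to0.
\end{equation}

\section{Simple branching of the spectrum}

\subsection{A criterion}

\begin{defn}\label{def:fold}
A point $y\in Y_n$ is an \emph{isolated fold} if the following hold.
\begin{enumerate}
\item[(i)] Near $y$, the map $\Phi_n$ is isomorphic, over its target, to a double covering $w^2=F(q,P)$. Here $F$ is holomorphic, and $F=0$, $d_qF\neq0$ at $\Phi_n(y)$.
\item[(ii)] All points of $\pi_n^{-1}(\pi_n(y))$ other than $y$ and $\iota y$ are simple.
\end{enumerate}
It is \emph{mobile} if, in addition, the function
\[
F_c(q):=\frac{\partial}{\partial c}F(q,z^n+cz^{n-2})\Big|_{c=0}
\]
does not vanish at $\pi_n(y)$.
\end{defn}

For a monic polynomial $C$ of degree $m$ with roots $z_j$, put $\gamma(C)=\sum z_j^2-\frac1m(\sum z_j)^2$. For a solution $A$ of \eqref{eq:reduced}, let $\gamma_A$ be the value of $\gamma$ on the quotient of $P$ by $\chi_A$. When $P=z^n+cz^{n-2}$, comparing the three leading coefficients of $P$ and $\chi_AC$ gives
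\begin{equation}\label{eq:gamma}
\gamma_A=-2c-\tr(A^2)-\frac{(\tr A)^2}m.
\end{equation}
A simple solution $A$ depends holomorphically on $c$, with $\rho$ and $\lambda$ fixed. We write $\gamma_A'$ for the derivative of $\gamma_A$ at $c=0$.

\begin{prop}\label{prop:criterion}
Let $y\in Y_m$ be a mobile isolated fold, and let $(\rho,\sigma)$ be regular for $\bq_0=\pi_m(y)$. Consider the reduced system with $P=z^n$ and $\lambda=\sigma\kappa(y)$. Suppose it has a solution $A_0\neq\iota A_0$ such that $\gamma_A\neq\gamma_{A_0}$ for every solution $A$ with
\[
(A,y)\notin\{(A_0,y),(\iota A_0,\iota y)\}.
\]
Then $Y_n$ has an isolated fold $y'\neq\iota y'$, which is mobile if $\gamma_{A_0}'\neq0$. The two sheets which meet at $y'$ can be continued to sheets with labels $(A,B_1)$ and $(A,B_2)$, where $B_1,B_2$ lie in one packet of $\pi_m$.
\end{prop}

\begin{proof}
Let $w^2=F(\bq,Q)$ describe $\Phi_m$ near $y$. Adding a scalar to a Jacobi matrix translates the roots of its characteristic polynomial. So the hypersurface $F=0$ is locally invariant under translation of the roots of $Q$. After multiplying $F$ by a unit, we may assume that $F$ itself is invariant. When its roots are translated to have sum zero, $C^{[s]}$ becomes $z^m-\frac12s^2\gamma(C)z^{m-2}+O(s^3)$. Hence
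\begin{equation}\label{eq:expand}
F(\bq,C^{[s]})=F(\bq,z^m)-\tfrac12s^2F_c(\bq)\gamma(C)+O(s^3).
\end{equation}

We solve \eqref{eq:system} near a solution $(A,y)$ at $s=0$. The equations $R=0$ express $A$ as a holomorphic function of $B$ and the parameters. The matrices $B$ near $y$ are parametrized by the smooth hypersurface $w^2=F(\bq,Q)$. Extend their entries holomorphically to a neighbourhood in the space of all $(\bq,Q,w)$. Since $C^{[0]}=z^m$, the implicit function theorem solves $Q=C^{[s]}$ for $Q$. One equation in $w$ remains, namely $w^2=F(\bq,C^{[s]})$.

By \eqref{eq:expand}, the right side depends on $w$ only in order $s^2$. So the difference of the two sides has a nondegenerate critical point $w=O(s^2)$. By the Morse lemma with parameters, the equation is equivalent to $\widetilde w^{\,2}=F_A$, where
\begin{equation}\label{eq:FA}
F_A=F(\bq,z^m)-\tfrac12s^2F_c(\bq)\,\widetilde\gamma_A+O(s^3).
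\end{equation}
Here $\widetilde\gamma_A$ is the value of $\gamma(C)$ at $s=w=0$. It is holomorphic in $(\rho,\sigma,\bq,P)$ and equals $\gamma_A$ at $\bq=\bq_0$. The error term is $s^3$ times a holomorphic function of all the parameters.

Take $P=z^n$ and $s>0$ small. Since $d_\bq F\neq0$, we can choose $\bq=\bq_0+O(s^2)$ with $F_{A_0}=0$. This gives a point $y'$ satisfying condition (i) of Definition \ref{def:fold}. It is not fixed by $\iota$, because $A_0\neq\iota A_0$. Differentiating \eqref{eq:FA} with respect to $c$ shows that the mobility condition holds if $\gamma'_{A_0}\neq0$.

At the same parameter values,
\[
F_A=\tfrac12s^2F_c(\bq_0)(\gamma_{A_0}-\gamma_A)+O(s^3).
\]
This is nonzero for every $A$ as in the hypothesis. The solutions near $(A,\iota y)$ are the images under $\iota$ of those near $(\iota A,y)$. All remaining solutions are simple by Lemma \ref{lem:labels}. This proves condition (ii).

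Finally, move $\bq$ to a fixed regular value close to $\bq_0$. For small $s$, the two solutions of $\widetilde w^{\,2}=F_{A_0}$ then have labels whose second entries are the two sheets $B_1,B_2$ near $y$. Since $\kappa^m$ is a function of $\bq$, continuity gives $\kappa(B_1)=\kappa(B_2)$. Both first entries are therefore the unique solution near $A_0$ of the same reduced system.
\end{proof}

\subsection{Existence of isolated folds}

\begin{lemma}\label{lem:three}
The point $x=0$, $q=(1,-1)$ is a mobile isolated fold of $Y_3$.
\end{lemma}

\begin{proof}
We have $\chi_J=\prod_i(z-x_i)+q_1(z-x_3)+q_2(z-x_1)$. Near the given point, the equations for the coefficients of $z^2$ and $z^0$ can be solved for $x_2$ and $x_3$. When $P=z^3+cz$, the solutions are odd in $x_1$. At $q=(1,-1)$ they are $x_3=x_1+O(x_1^3)$ and $x_2=-2x_1+O(x_1^3)$. The remaining equation has the form
\[
q_1+q_2-c=x_1^2\,U(x_1,q),
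\]
where $U=3$ at the given point. The Morse lemma with parameters gives condition (i) and mobility.

For $n=3$ we have $\tau=(a_2,a_2-a_1^2)$. This is ramified only where $a_1=0$, that is, at the fixed points $x=0$ of $\iota$. Condition (ii) follows.
\end{proof}

\begin{lemma}\label{lem:even}
Let $k=2$, and let $n\geq6$ be even. For general $(e_1,e_2)$, define $\lambda$ and $\rho$ by \eqref{eq:cheb}, and let $A_0$ be the corresponding solution. Then $\gamma_A\neq\gamma_{A_0}$ for every other solution $A$, and $\gamma_{A_0}'\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma},
\[
\gamma_{A_0}=-2c+2e_2-\frac{n-1}{n-2}\,e_1^2.
\]
At $c=0$, another solution has the form $(e_1',\zeta e_2)$ with $\zeta^n=1$. Suppose that it has the same value of $\gamma$. Then
\[
(e_1')^2=e_1^2+b(\zeta-1)e_2,\qquad b=\frac{2(n-2)}{n-1}.
\]
Put $\beta_j=4\cos^2(\pi j/n)$. Equating the values of $h^2$, we obtain
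\[
\prod_{j=1}^{n-1}\big(e_1^2+b(\zeta-1)e_2-\zeta\beta_je_2\big)=\prod_{j=1}^{n-1}\big(e_1^2-\beta_je_2\big).
\]
As $(e_1,e_2)$ is general, this is an identity of polynomials in $e_1^2$ and $e_2$. On each side, the only linear factor of multiplicity one is the one with $j=n/2$, where $\beta_j=0$. Comparing these factors gives $\zeta=1$, and hence $e_1'=\pm e_1$. Since $h$ is odd in $e_1$ and $\lambda\neq0$, we conclude that $e_1'=e_1$.

The derivative $\gamma'_{A_0}$ is obtained by holding the left sides of \eqref{eq:two} constant. It is a rational function of $(e_1,e_2)$, regular wherever $(e_1,e_2)\mapsto(h,e_2^n)$ is unramified. This includes the points with $e_1=0$ and $e_2\neq0$. For $e_1=0$ and $P=z^n+cz^{n-2}$, the left sides of \eqref{eq:two} are $0$ and $e_2^{n-2}(e_2-c)^2$. Thus $de_1/dc=0$ and $de_2/dc=2/n$ at such a point. The rational function takes the value $-2+4/n\neq0$ there, so it is nonzero at a general point.
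\end{proof}

\begin{prop}\label{prop:folds}
For every $n\geq4$, Proposition \ref{prop:criterion} produces an isolated fold of $Y_n$. One takes $k=1$ if $n=4$ or $n$ is odd, and $k=2$ if $n\geq6$ is even. The fold is mobile when $n$ is even.
\end{prop}

\begin{proof}
We use induction on $n$. For $k=1$, the reduced system at $c=0$ is $\xi^n=\lambda$, and $\gamma_A=-\frac n{n-1}\xi^2$.

For $n=4$, take the fold $y=\iota y$ of Lemma \ref{lem:three}. Two solutions have the same value of $\gamma$ only if they agree up to sign, so the criterion applies. From $\xi^4+c\xi^2=\lambda$ we get $d(\xi^2)/dc=-1/2$ at $c=0$. Hence $\gamma'_{A_0}=-4/3$, and the new fold is mobile.

For odd $n\geq5$, take the mobile fold of $Y_{n-1}$. The $n$ solutions $\xi$ have distinct squares, so the criterion applies.

For even $n\geq6$, take the mobile fold $y$ of $Y_{n-2}$. Choose general $(e_1,e_2)$ as in Lemma \ref{lem:even}, and put $\sigma=\lambda/\kappa(y)$. The map $(e_1,e_2)\mapsto(\rho,\lambda)$ is dominant, so $(\rho,\sigma)$ is regular. Also $A_0\neq\iota A_0$, since $e_1\neq0$. The criterion gives a mobile fold.
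\end{proof}

A small loop around the branch divisor now gives the following.

\begin{cor}\label{cor:reflection}
For $n\geq4$, the group $\Gamma_n$ contains a permutation
\[
(y_1\ y_2)(\iota y_1\ \iota y_2),
\]
where the four sheets are distinct and $y_1,y_2$ lie in one packet. The group $\Gamma_3$ contains a transposition $(y_1\ \iota y_1)$.
\end{cor}

\section{The Galois group of $\Fl_n$}\label{sec:main}

\subsection{Intermediate coverings}

\begin{lemma}\label{lem:blocks}
Let $n\geq4$. A $\Lambda_n$-invariant partition of a packet into unions of clusters has only one part.
\end{lemma}

\begin{proof}
The partition corresponds to a field $E$ with $\bbC(\tau)\subset E\subset\bbC(a_1,\dots,a_{n-1})$. Let $\mathcal R=E\cap\bbC[a_1,\dots,a_{n-1}]$ be the integral closure of $\bbC[\tau]$ in $E$, and put $Z=\operatorname{Spec}\mathcal R$. The parts are the fibres of $\bbC^{n-1}\to Z$. The grading action of $\bbC^\times$ permutes the finitely many intermediate fields. A divisible group acts trivially on a finite set, so $\mathcal R$ is graded.

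Consider the surface
\[
a_{t,w}(z)=1+(1-w)\sum_{j=1}^{n-1}t^jz^j\equiv\frac{1-wtz}{1-tz}\pmod{z^n}.
\]
For $2\leq j\leq n-2$, the first two rows of the matrix defining $\tau_j$ are proportional. The determinant $\tau_{n-1}$ is, up to sign, the coefficient of $z^{n-1}$ in $1/a(z)$. Therefore
\begin{equation}\label{eq:surface}
\tau(a_{t,w})=t^{n-1}(1-w)\,(1,0,\dots,0,\pm w^{n-2}).
\end{equation}

Rescale the packet by $a(z)\mapsto a(sz)$. This operation preserves the partition. By \eqref{eq:limit}, the $n-1$ clusters converge as $s\to0$ to $n-1$ distinct points $a_{t,0}$, which form a whole fibre of $\tau$. The preimage of a small ball around their common image is a disjoint union of connected neighbourhoods $U_t$ of these points. For small $s$, the rescaled packet meets each $U_t$ in a cluster.

Let $\varphi\in\mathcal R$. By hypothesis, $\varphi$ is constant on the fibres of $\tau|_{U_t}$ over a nonempty open set. By analytic continuation, $\varphi|_{U_t}$ equals its average along these fibres. Thus $\varphi|_{U_t}$ is a holomorphic function of $\tau$.

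Suppose that there are at least two parts. Then the points $a_{t,0}$ cannot all have the same image in $Z$. Indeed, a finite surjection onto the normal variety $Z$ is open. If there were a single image, the image of one $U_t$ would contain all nearby fibres of $Z\to\bbC^{n-1}$, and this map would have degree one. Consequently there is a homogeneous $\varphi\in\mathcal R$, of degree $e$, with
\[
\varphi(a_{t,0})=t^e,\qquad (n-1)\nmid e.
\]

Write $\varphi(a_{t,w})=t^ep(w)$, where $p$ is a polynomial with $p(0)=1$. Choose $\eta\neq1$ with $\eta^{n-2}=1$. By \eqref{eq:surface}, for small $w$ there is $t'$ near $t$ such that $a_{t,w}$ and $a_{t',\eta w}$ lie in the same fibre of $\tau|_{U_t}$. Hence the rational function
\[
\frac{\varphi^{n-1}}{\tau_1^e}(a_{t,w})=\frac{p(w)^{n-1}}{(1-w)^e}
\]
is invariant under $w\mapsto\eta w$. Its order at $w=\eta$ is divisible by $n-1$, whereas its order at $w=1$ is congruent to $-e$ modulo $n-1$. This is a contradiction.
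\end{proof}

\subsection{A parity condition}
For odd $n$, a packet consists of $d/2$ pairs $\{y,\iota y\}$. Thus $\Lambda_n$ is a group of signed permutations.

\begin{lemma}\label{lem:parity}
For odd $n\geq5$, we have $\Lambda_n\subset W(D_{d/2})$.
\end{lemma}

\begin{proof}
Choose one sheet from each pair, and let $\delta$ be the product of the values of $a_1$ on the chosen sheets. A signed permutation multiplies $\delta$ by the product of its signs. Up to sign, $\delta^2$ is the norm of $a_1$ under $\tau$.

The divisor of this norm is the push-forward of the hyperplane $\{a_1=0\}$. The involution $\iota$ preserves $\tau$. It acts nontrivially on this hyperplane, because it sends $a_3$ to $-a_3$. So the hyperplane has even degree over its image, and the norm is a square in $\bbC[\tau]$. Hence $\delta$ is invariant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We prove by induction that $\Gamma_n^0$ is the following permutation group.
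\begin{enumerate}
\item[(a)] If $n=3$ or $n$ is even, it consists of all permutations which preserve each packet and commute with $\iota$.
\item[(b)] If $n\geq5$ is odd, it is the product of the groups $W(D_{d/2})$ of the $n$ packets.
\end{enumerate}
In case (a), $\Gamma_n^0$ induces the full symmetric group on each packet.

The case $n=2$ is clear. For $n=3$, the packets are the pairs $\{y,\iota y\}$, and the claim follows from Corollary \ref{cor:reflection} and transitivity.

Let $n\geq4$, and let $y_1,y_2$ be as in Corollary \ref{cor:reflection}. Form a graph on the sheets whose edges are the images of $\{y_1,y_2\}$ under the group generated by $\Gamma_n$ and $\iota$. Since it is invariant under monodromy, this graph is defined on every regular fibre. Each edge lies in a packet, and the connected components give a $\Lambda_n$-invariant partition of each packet.

\medskip
\noindent\textbf{Step 1. The components are unions of clusters.}
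Use the degeneration specified in Proposition \ref{prop:folds}. It has $m=3$ or $m$ even, and it provides an edge $\{(A,B_1),(A,B_2)\}$. Apply Proposition \ref{prop:lift}(1) and statement (a) for $m$. We find that any two of the sheets $(A,B)$, with $B$ in the packet of $B_1$, are joined by an edge.

If $k=1$, these sheets form a cluster. By Proposition \ref{prop:lift}(2), all clusters in the same packet are then connected, as required.

If $k=2$, then $n\geq6$ is even, and we have shown that the components have at least $(n-3)!\geq6$ elements. Now pass to the degeneration with $k=1$. By Proposition \ref{prop:lift}(2) and statement (b) for $n-1$, the group $\Lambda_n$ contains, for each cluster $\Omega$, a copy of $W(D_r)$ which acts on $\Omega$ and fixes the other clusters pointwise. Here $r=(n-2)!/2\geq12$.

Let $\Sigma$ be a component containing a point $y\in\Omega$. If $\Sigma\not\subset\Omega$, this copy of $W(D_r)$ fixes a point of $\Sigma$. It therefore preserves $\Sigma$, and so $\Omega\subset\Sigma$. If $\Sigma\subset\Omega$, choose $y'\in\Sigma$ outside the pair containing $y$. The stabilizers of $y$ and $y'$ in $W(D_r)$ preserve $\Sigma$. Each is transitive on the complement in $\Omega$ of the corresponding pair, so $\Sigma=\Omega$.

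\medskip
\noindent\textbf{Step 2. Determination of $\Gamma_n^0$.}
By Step 1 and Lemma \ref{lem:blocks}, every packet is connected. For each edge $\{y,y'\}$, the permutation $(y\ y')(\iota y\ \iota y')$ lies in $\Gamma_n^0$.

If $n$ is even, this permutation acts as a transposition on one packet and on its image under $\iota$, and trivially on all others. The transpositions along the edges of a connected graph generate the symmetric group. This proves (a).

If $n$ is odd, the permutation is supported on a single packet. Identify this packet with $\{\pm\varepsilon_1,\dots,\pm\varepsilon_{d/2}\}$, so that $\iota=-1$. The permutation is then the reflection in a root $\varepsilon_i\pm\varepsilon_j$. Choose a spanning tree of the induced graph on pairs, and change the signs of the $\varepsilon_i$ so that its roots have the form $\varepsilon_i-\varepsilon_j$. Their reflections generate $S_{d/2}$. As the packet is connected, some edge gives a root $\varepsilon_i+\varepsilon_j$. Together these reflections generate $W(D_{d/2})$. With Lemma \ref{lem:parity}, this proves (b).

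\medskip
\noindent\textbf{Step 3. The extension \eqref{eq:exact} splits.}
For even $n$, identify the sheets with $\bbZ/n\times\{1,\dots,d\}$ so that $C_n$ acts on the packets by translations and $\iota(i,j)=(i+n/2,j)$. By (a), the group $\Gamma_n$ contains the shift $(i,j)\mapsto(i+1,j)$. Thus $\Gamma_n\cong(S_d)^{n/2}\rtimes C_n$.

For odd $n$, the group $\Gamma_n^0$ is the direct product of its restrictions to the packets. Lift a generator of $C_n$ to $g\in\Gamma_n$. After multiplying $g$ by an element supported on one packet, we may assume that $g^n$ is trivial on that packet. Since $g$ permutes the packets transitively, $g^n=1$. This completes the proof. \qed

\section{Solvability by radicals}\label{sec:radicals}

Let $\mathfrak g$ be the Lie algebra of the Langlands dual group of $G$, with Cartan subalgebra $\mathfrak h$ and Chevalley generators $E_i,F_i$. By Kim's theorem \cite{Kim}, after rescaling the $q_i$ by nonzero constants, the spectrum of $QH^*(G/B)$ is the scheme of nilpotent elements
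\begin{equation}\label{eq:lax}
x+\sum\nolimits_i(q_iE_i-F_i),\qquad x\in\mathfrak h.
\end{equation}
Write $\Gal(\mathfrak g)=\Gal(G/B)$. The list in Theorem \ref{thm:B} is preserved by duality, so it suffices to decide when $\Gal(\mathfrak g)$ is solvable.

\subsection{Reduction to small rank}

\begin{lemma}\label{lem:levi}
If $\mathfrak l\subset\mathfrak g$ corresponds to a connected Dynkin subdiagram, then $\Gal(\mathfrak l)$ is a subquotient of $\Gal(\mathfrak g)$.
\end{lemma}

\begin{proof}
Set $q_i=0$ outside the subdiagram and take $x\in\mathfrak h\cap\mathfrak l$. The element \eqref{eq:lax} then lies in a parabolic subalgebra, and its Levi component is the corresponding element for $\mathfrak l$. It is nilpotent exactly when this component is. So the reduced spectrum for $\mathfrak l$, which is irreducible by \cite{Kos}, is a subvariety of the spectrum for $\mathfrak g$. Apply Lemma \ref{lem:special} to its generic point.
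\end{proof}

Every connected Dynkin diagram other than $A_1,A_2,B_2$ contains one of $A_3,B_3,C_3,G_2$. Theorem \ref{thm:A} settles the cases $A_1,A_2,A_3$. It remains to consider $\mathfrak{sp}_4$, $\mathfrak{sp}_6$, $\mathfrak{so}_7$ and $\mathfrak g_2$.

In their standard representations, of dimensions $n=4,6,7,7$, the weights form a single chain. So the elements \eqref{eq:lax} are tridiagonal, and a constant diagonal conjugation turns them into Jacobi matrices. For the first three algebras, one obtains exactly the matrices with
\begin{equation}\label{eq:symmetric}
x_{n+1-i}=-x_i,\qquad q_{n-i}=q_i.
\end{equation}
For $\mathfrak g_2$, one has the additional conditions
\begin{equation}\label{eq:g2}
x_1=x_2+x_3,\qquad q_3=2q_1.
\end{equation}
The factor $2$ comes from the three-dimensional $\mathfrak{sl}_2$-string through the zero weight.

Let $V_n\subset\bbC^{n-1}$ be the affine space of polynomials
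\[
a(z)\equiv\exp(t_1z+t_3z^3+t_5z^5+\cdots)\pmod{z^n}.
\]

\begin{lemma}\label{lem:symmetric}
A point of $Y_n$ satisfies \eqref{eq:symmetric} if and only if it lies in $V_n$. The intersection $Y_n\cap V_n$ is nonempty, and $\tau_{n-k}=\pm\tau_k$ on $V_n$. For $n=7$, we have $\tau_4=-\tau_3$ on $V_7$.
\end{lemma}

\begin{proof}
The Desnanot--Jacobi identity gives $\chi_J^+\chi_J^-\equiv\pm q_1\cdots q_{n-1}$ modulo $\chi_J$. So reversing the order of the $x_i$ and of the $q_i$ replaces $a$ by $1/a$ modulo $z^n$. Condition \eqref{eq:symmetric} therefore means that $a(z)a(-z)\equiv1$, that is, $a\in V_n$.

Regard the $a_j$ as complete symmetric functions. By the Jacobi--Trudi formula, $\tau_k$ is $(-1)^{k(k-1)/2}$ times the Schur function of the rectangle with $k$ rows and $n-k$ columns. These Schur functions are nonzero at $a\equiv e^z$. On $V_n$, the complete and elementary symmetric functions of degree less than $n$ agree. Transposing the rectangle gives the remaining assertions.
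\end{proof}

\begin{lemma}\label{lem:five}
A solvable transitive permutation group of degree dividing $24$ has order prime to $5$.
\end{lemma}

\begin{proof}
Such a group embeds in an iterated wreath product of solvable primitive groups whose degrees divide $24$. A solvable primitive group has prime power degree $p^j$ and is contained in $\mathrm{AGL}_j(p)$ \cite{DiMo}. The possible degrees are $2,3,4,8$, and the corresponding affine groups have orders $2,6,24,1344$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
For $n=2r$, Lemma \ref{lem:symmetric} identifies the function field of the spectrum of $\mathfrak{sp}_{2r}$ with $\bbC(V_n)$. It also shows that $(\tau_1,\dots,\tau_r):V_n\to\bbC^r$ is finite. By \eqref{eq:qtau}, the extension $\bbC(\tau_1,\dots,\tau_r)/\bbC(q)$ is abelian.

For $\mathfrak{sp}_4$, this finite map has degree $(3\cdot4)/(1\cdot3)=4$. Hence $\Gal(\mathfrak{sp}_4)$ is solvable.

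For $\mathfrak{sp}_6$, the degree is $(5\cdot8\cdot9)/(1\cdot3\cdot5)=24$. The curve $a_{t,-1}$ lies in $V_6$, and \eqref{eq:surface} gives $(\tau_1,\tau_2,\tau_3)=(2t^5,0,0)$ on it. By Lemma \ref{lem:special}, the monodromy group of the finite map has order divisible by $5$. It is not solvable by Lemma \ref{lem:five}. Since it is a subquotient of $\Gal(\mathfrak{sp}_6)$, the latter is not solvable.

For $\mathfrak g_2$, consider the plane $V'=\{t_3=0\}\subset V_7$. Put $t=t_1$, $v=t_5$ and $T=t^5/720$. We show in Appendix A that, on $V'$,
\begin{equation}\label{eq:g2tau}
\tau_1=t(T+v),\qquad\tau_2=-6T^2+18Tv-v^2,\qquad\tau_3=-\tfrac12\tau_1^2,
\end{equation}
and that the points of $V'\cap Y_7$ satisfy \eqref{eq:g2}. The map $(\tau_1,\tau_2):V'\to\bbC^2$ is finite of degree $(6\cdot10)/(1\cdot5)=12$. Thus $\bbC(V')$ is the field of a point of the spectrum of $\mathfrak g_2$ over $\bbC(q_1,q_2)$. On the curve $v=-T$, the map becomes $t\mapsto(0,-25T^2)$, a cyclic covering of degree $10$ onto its image. As before, Lemmas \ref{lem:special} and \ref{lem:five} show that the normal closure of $\bbC(V')/\bbC(q_1,q_2)$ has a nonsolvable group. So $\Gal(\mathfrak g_2)$ is not solvable.

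Finally, $V'\cap Y_7$ is a subvariety of the spectrum of $\mathfrak{so}_7$. By Lemma \ref{lem:special}, $\Gal(\mathfrak{so}_7)$ is not solvable either. The theorem now follows from Lemma \ref{lem:levi}. \qed

\section*{Appendix A: The computation in type $G_2$}

On $V'$, the derivation in \eqref{eq:hankel} is $\partial/\partial t$, because $\partial a_j/\partial t=a_{j-1}$. Thus $\tau_k$ is the Wronskian of $\tau_1$ and its first $k-1$ derivatives. The Desnanot--Jacobi identity gives
\[
\tau_{k-1}\tau_{k+1}=\tau_k\ddot\tau_k-\dot\tau_k^{\,2}.
\]
The coefficient of $z^6$ in $\exp(tz+vz^5)$ is $\tau_1=t(T+v)$. We have $\dot\tau_1=6T+v$ and $t\ddot\tau_1=30T$, so
\[
\tau_2=30T(T+v)-(6T+v)^2=-6T^2+18Tv-v^2.
\]
Next, $t\dot\tau_2=-30T(2T-3v)$ and $t^2\ddot\tau_2=180T(2v-3T)$. Therefore
\begin{align*}
t^2\tau_1\tau_3&=180T\big[(-6T^2+18Tv-v^2)(2v-3T)-5T(2T-3v)^2\big]\\
&=-360\,T(T+v)^3=-\tfrac12t^2\tau_1^3.
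\end{align*}
This proves \eqref{eq:g2tau}. By \eqref{eq:hankel} and the relation $\tau_4=-\tau_3$, we obtain
\[
x_1+x_2+x_3=\frac{\dot\tau_3}{\tau_3}=2x_1,\qquad q_3=\frac{\tau_2}{\tau_3}=-\frac{2\tau_2}{\tau_1^2}=2q_1.
\]
These are the conditions \eqref{eq:g2}.

\end{document}
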